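# TESTING CONVEX HYPOTHESES ALONG A DATA-DRIVEN DIRECTION. APPLICATION TO MINIMAX TESTING OF QUALITATIVE HYPOTHESES FOR EVERY DEGREE OF SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

We test that the mean of a Gaussian vector with unknown variance belongs to a closed convex set, along a direction selected from a projection of the data. The level and the power are controlled for each sample size, and the result contains the main theorem of Baraud, Huet and Laurent (2005). We apply it to test that a regression function is nonnegative, nondecreasing, convex or, more generally, monotone of order $r$. This gives the minimax separation rate in sup-norm for every $r$ and every Hölder regularity $s$. The rate is $(\log n/n)^{s/(2s+1)}$ up to a critical regularity $m$, equal to $r+1$ on the whole interval and to $r+2$ away from its endpoints. Beyond $m$ it is $n^{-m/(2m+1)}$, without a logarithm, and we find the exact constant. For each $m$, one test attains all these rates and this constant.

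## 1. Introduction.

1.1. *The statistical framework.* We observe

$$Y_i=F(i/n)+\sigma\varepsilon_i,\qquad i=1,\dots,n,$$

where the $\varepsilon_i$ are independent standard Gaussian variables and both $F$ and $\sigma>0$ are unknown. For an integer $r\ge0$ and an interval $I$, let $\mathcal K_r(I)$ be the set of Borel functions on $I$ whose forward differences of order $r$, with any positive step, are nonnegative. The null hypothesis is

$$F\in\mathcal K_r=\mathcal K_r([0,1]).$$

The values $r=0,1,2$ correspond to positivity, monotonicity and convexity. No smoothness is assumed under the null.

Baraud, Huet and Laurent (2005), hereafter BHL, view this as a convex hypothesis on the mean of $\mathbf Y=(Y_1,\dots,Y_n)'$. Their Theorem 1 gives the level and the power of a maximum of Student statistics over fixed directions in the polar of a polyhedral cone. They deduce the optimal sup-norm rate for $r\le2$ and regularities $s\le1$. They leave open the minimax rates over smoother classes, and the optimality of their rates when the distance is measured on a derivative.

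We extend their theorem and answer both questions. The extension is needed: we exhibit problems in which every test covered by their theorem has a suboptimal rate.

The tests and the minimax result are given in Section 2, and the general theorem in Section 3. Sections 4–6 and the Appendix contain the proofs.

1.2. *An overview of the literature.* In the white noise model, Dümbgen and Spokoiny (2001) reject when a multiscale distance from the data to the null is large, and obtain exact constants against Lipschitz alternatives. Our first statistic follows this principle, which also underlies Davies and Kovac (2001). Juditsky and Nemirovski (2002) treat $\mathbb L^q$-distances, $q<\infty$, up to logarithmic factors and with a known smoothness under the null.

For monotonicity, the most complete result we know is that of Akakpo, Balabdaoui and Durot (2014). They obtain the adaptive minimax rate for $s\le2$, for the sup-norm distance of the function and of its derivative. Chetverikov (2019) covers the latter distance for $1<s\le2$ in more general models. Li, Liu and Munk (2025) give fast optimal tests, again for $s\le2$.

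Positivity has been studied in econometrics under the name of conditional moment inequalities. Armstrong (2014) and Chetverikov (2018) point out that their procedures, which use nonnegative weights, cannot exploit high regularity without further assumptions. The closest precedent for our rates without a logarithm is Armstrong (2015). With one covariate, he obtains local power at the rate $n^{-2/5}$ near a fixed function touching zero quadratically. His level is asymptotic and pointwise, under smoothness conditions at the contact points.

Choosing a test on one part of the data and performing it on the rest is an old idea; see Cox (1975), and Bai et al. (2026) for a recent use in choosing a direction. We use an orthogonal decomposition in place of a split of the sample. Treating separately the regions where a derivative is small and large is a standard device of shape-preserving approximation [DeVore (1977)]. The lower bounds that contain a logarithm use the mixture argument of Ingster (1993).

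1.3. *Uniform separation rates and optimality.* For $s>0$ and $j=\lceil s\rceil-1$, let

$$\mathcal H_s(L)=\{F\in C^j[0,1]:\ |F^{(j)}(x)-F^{(j)}(y)|\le L|x-y|^{s-j}\ \text{for all }x,y\}.$$

We measure the departure from the null on a fixed compact interval $I$ of positive length, which is either $[0,1]$ or a subset of $]0,1[$. Put

$$m=r+p,\qquad p=\begin{cases}1&\text{if }I=[0,1],\\ 2&\text{if }I\subset\,]0,1[.\end{cases}$$

For an integer $k$ with $0\le k\le r$ and $k<s$, let

$$\Delta_k(F)=\inf_{G\in\mathcal K_{r-k}(I)}\ \sup_I|F^{(k)}-G|.$$

The distances used by BHL are $\Delta_0$ and $\Delta_r$ with $I=[0,1]$.

Fix $\alpha,\beta\in\,]0,1/2[$. The separation rate of a test $\Phi$ over a class $\mathcal F$ is

$$\rho(\Phi,\mathcal F)=\inf\{\rho>0:\ F\in\mathcal F,\ \Delta_k(F)\ge\rho\ \Rightarrow\ \mathbb P_{F,\sigma}(\Phi\text{ rejects})\ge1-\beta\}.$$

The minimax rate $\rho_n(\mathcal F)$ is its infimum over all tests of level $\alpha$ on $\mathcal K_r$. For $k=0$ and $s>m$, with $F^{(m)}$ bounded, we shall find the following orders.

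| Hypothesis | $I=[0,1]$ | $I\subset\,]0,1[$ |
|---|---|---|
| Positivity | $n^{-1/3}$ for $s>1$ | $n^{-2/5}$ for $s>2$ |
| Monotonicity | $n^{-2/5}$ for $s>2$ | $n^{-3/7}$ for $s>3$ |
| Convexity | $n^{-3/7}$ for $s>3$ | $n^{-4/9}$ for $s>4$ |

## 2. Testing that $F$ is monotone of order $r$.

2.1. *Notation.*

(a) We write $\mathbf f=(F(i/n))_{i\le n}$, and likewise for other functions. The Euclidean norm is $\|\cdot\|$, and $\Pi_W$ is the orthogonal projector onto $W$.

(b) With $(\nabla\mathbf g)_i=g_{i+1}-g_i$, let $\mathcal C_r=\{\mathbf g\in\mathbb R^n:\nabla^r\mathbf g\ge0\}$. If $F\in\mathcal K_r$, then $\mathbf f\in\mathcal C_r$.

(c) $\mathcal P_\ell$ is the space of vectors that are polynomials in $i$ of degree at most $m$ on each cell $\{i:(j-1)/\ell<i/n\le j/\ell\}$.

(d) $z_u$ and $\bar\chi^{-1}_{D,a^2}(u)$ are the $1-u$ quantiles of the standard Gaussian law and of the $\chi^2$ law with $D$ degrees of freedom and noncentrality $a^2$. We set $z=z_\alpha+z_\beta$.

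(e) $M$ is the density of a sum of $r+2$ independent uniform variables on $[-1/2,1/2]$, and $Q\mathbf u(x)=\sum_{i=1}^nu_iM(nx-i)$.

2.2. *A test based on local moments.* Let $\mathcal L_n$ be the set of powers of two in $[4,n/\log n]$. For $\ell\in\mathcal L_n$ and $J=[j/\ell,(j+1)/\ell]$ with $1\le j\le\ell-2$, let $\pi_{J,0},\dots,\pi_{J,r}$ be the first orthonormal Legendre polynomials of $\mathbb L^2(J)$. Define $\mathbf t_{J,a}\in\mathbb R^n$ and the discrepancy $\Lambda$ by

$$\langle\mathbf u,\mathbf t_{J,a}\rangle=\sqrt n\int_J(Q\mathbf u)\,\pi_{J,a},\qquad \Lambda(\mathbf u)=\inf_{\mathbf g\in\mathcal C_r}\max_{J,a}|\langle\mathbf u-\mathbf g,\mathbf t_{J,a}\rangle|,$$

where the maximum runs over all scales. Jensen's inequality gives $n\int(Q\mathbf u)^2\le\|\mathbf u\|^2$, so that $\|\mathbf t_{J,a}\|\le1$.

Let $\mathcal T_1$ be the convex hull of the $\pm\mathbf t_{J,a}$, and $W_1$ the span of $\mathcal T_1$ and $\mathcal P_{\max\mathcal L_n}$. The first test rejects when $\Lambda(\mathbf Y)>q_1\hat\sigma_1$.

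2.3. *A test based on a pilot estimator.* Put

$$\eta=n^{-1/(2m+1)},\qquad N_n=\lceil n\eta\log^3n\rceil,\qquad \ell_n=\lceil1/(\eta\log^5n)\rceil,\qquad W_2=\mathcal P_{\ell_n}.$$

Let $\mathcal T_2$ be the set of vectors $\mathbf t$ of norm at most one, supported by at most $N_n$ consecutive indices, such that $\langle\mathbf g,\mathbf t\rangle\le0$ for all $\mathbf g\in\mathcal C_r$. Let $\hat{\mathbf t}$ maximize $\langle\Pi_{W_2}\mathbf Y,\mathbf t\rangle$ over $\mathcal T_2$. The second test rejects when $\langle\mathbf Y,\hat{\mathbf t}\rangle>q_2\hat\sigma_2$.

The thresholds $q_i$ and the estimators $\hat\sigma_i$ are those that Section 3.1 attaches to $(W_i,\mathcal T_i)$, at the levels $\alpha/n$ and $\alpha-\alpha/n$, respectively. For the finitely many $n$ for which a pair does not meet the requirements of that section, the corresponding test accepts. We denote by $\Phi_n$ the test that rejects when at least one of the two does. It depends only on $n$, $\alpha$, $r$ and $p$.

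2.4. *Properties of the procedure.* Let $\Omega=[0,\infty[$ if $p=1$ and $\Omega=\mathbb R$ if $p=2$. Set

$$P(x)=\frac{x^m}{m!}-\frac{x^r}{r!},\qquad\text{so that}\qquad P^{(r)}(x)=\frac{x^p}{p!}-1,$$

and define

$$d_k=\sup_w\frac{-\int P^{(r)}w}{\|w^{(r-k)}\|_1},\qquad d_*=\sup_w\frac{-\int P^{(r)}w}{\|w^{(r)}\|_2}.\tag{1}$$

Here $w$ ranges over the nonzero, nonnegative $C^\infty$ functions with compact support in the interior of $\Omega$. By Lemma 2 below, both numbers are positive and finite. They are, respectively, the sup-norm distance from $P^{(k)}$ to $\mathcal K_{r-k}(\Omega)$ and the $\mathbb L^2$-distance from $P$ to $\mathcal K_r(\Omega)$.

THEOREM 1. *For every $n$,*

$$\sup_{\sigma>0}\sup_{F\in\mathcal K_r}\mathbb P_{F,\sigma}(\Phi_n\text{ rejects})\le\alpha.$$

*Fix $L>0$, $\sigma>0$ and $k\in\{0,\dots,r\}$.*

(i) *Let $k<s\le m$ and $\mathcal F=\mathcal H_s(L)$. There are positive constants $\kappa,\kappa'$, depending only on $\alpha,\beta,r,s$, such that for $n$ large enough*

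$$\kappa'L\Big(\frac{\sigma^2\log n}{nL^2}\Big)^{\frac{s-k}{2s+1}}\le\rho_n(\mathcal F)\le\rho(\Phi_n,\mathcal F)\le\kappa L\Big(\frac{\sigma^2\log n}{nL^2}\Big)^{\frac{s-k}{2s+1}}.$$

(ii) *Let $s>m$, $L'\ge0$ and $\mathcal F=\mathcal H_m(L)\cap\mathcal H_s(L')$. As $n\to\infty$,*

$$\rho_n(\mathcal F)\sim\rho(\Phi_n,\mathcal F)\sim d_k\,L\Big(\frac{\sigma^2(z_\alpha+z_\beta)^2}{d_*^2\,nL^2}\Big)^{\frac{m-k}{2m+1}}.$$

*The lower bounds remain valid when $\sigma$ is known.*

COMMENT 1. Part (i) contains the rates of Propositions 1 and 3 of BHL and shows that the latter are optimal. For $r=1$ and $I=[0,1]$ it recovers the rates of Akakpo, Balabdaoui and Durot (2014). To our knowledge, the sup-norm rates are new for convexity with $s>1$, for all $r\ge3$, and for monotonicity with $s>2$. We know of no earlier version of (ii) for any $r$.

COMMENT 2. The constant in (ii) depends on neither $s$ nor $L'$. A bound on $F^{(m)}$ is necessary, since the minimax rate over $\mathcal H_s(L')$ alone is infinite (Section 6.2).

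COMMENT 3. Take $I=[0,1]$ and $k=0$. For positivity, $d_0=1$ and $d_*^2=1/3$. For monotonicity, $d_0=1/4$. The isotonic projection of $P$ equals $-3/8$ on $[0,3/2]$ and $P$ afterwards, which gives $d_*^2=9/320$. The two minimax rates in (ii) are therefore equivalent to

$$\Big(\frac{3L\sigma^2z^2}{n}\Big)^{1/3}\qquad\text{and}\qquad\frac{L^{1/5}}4\Big(\frac{320\,\sigma^2z^2}{9n}\Big)^{2/5}.$$

COMMENT 4. We do not determine the exact constant in (i). The powers of $\log n$ in Section 2.3 were chosen to shorten the proofs and are not meant for moderate samples.

## 3. A general approach.

3.1. *Testing that $\mathbf f$ belongs to $\mathcal C$.* Let $\mathbf Y=\mathbf f+\sigma\boldsymbol\varepsilon$, with $\mathbf f\in\mathbb R^n$ arbitrary. Let $\mathcal C$ be any nonempty closed convex set, with support function $S(\mathbf t)=\sup_{\mathbf g\in\mathcal C}\langle\mathbf g,\mathbf t\rangle$.

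*The testing procedure.* Choose a linear subspace $W$ and a compact set $\mathcal T\ne\{0\}$ containing $0$. Let $\hat{\mathbf t}$ be a measurable function of $\Pi_W\mathbf Y$ that maximizes the upper semicontinuous function

$$\mathbf t\mapsto\langle\Pi_W\mathbf Y,\mathbf t\rangle-S(\mathbf t)$$

over $\mathcal T$. Put $b=\max_{\mathbf t\in\mathcal T}\|\mathbf t-\Pi_W\mathbf t\|$.

If $b=0$, let $V=W$. Otherwise let $V=W+\mathbb R\hat{\mathbf u}$, where $\hat{\mathbf u}$ is the unit vector in the direction of $\hat{\mathbf t}-\Pi_W\hat{\mathbf t}$, or a fixed unit vector of $W^\perp$ if this difference vanishes. The number $D=n-\dim V$ is not random, and we require $D\ge1$. Set $\hat\sigma=\|\mathbf Y-\Pi_V\mathbf Y\|/\sqrt D$.

Let $\xi,\xi'$ be standard Gaussian variables and $\chi^2_D$ a chi-square variable with $D$ degrees of freedom, independent of each other and of $\Pi_W\boldsymbol\varepsilon$. Let $q$ be the $1-\alpha$ quantile of

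$$\frac{X}{\sqrt{\chi^2_D/D}},\qquad X=\max_{\mathbf t\in\mathcal T}\langle\Pi_W\boldsymbol\varepsilon,\mathbf t\rangle+b\,\xi_+.$$

This quantile can be simulated. It is positive because $\mathbb P(X>0)\ge1/2>\alpha$. We reject when

$$T_\alpha=\langle\mathbf Y,\hat{\mathbf t}\rangle-S(\hat{\mathbf t})-q\hat\sigma>0.$$

*Properties of the test.* Let $z_{\mathbf t}(u)$ be the $1-u$ quantile of $\|\Pi_W\mathbf t\|\xi'+b\,\xi_+$, and let

$$\omega(\mathbf f)=\max_{\mathbf t\in\mathcal T}|\langle\mathbf f-\Pi_W\mathbf f,\mathbf t\rangle|.$$

THEOREM 2. *For all $\mathbf f\in\mathcal C$ and $\sigma>0$, $\mathbb P_{\mathbf f,\sigma}(T_\alpha>0)\le\alpha$.*

*Let $\beta_1,\beta_2\in\,]0,1[$ and $\mathbf f\in\mathbb R^n$. If some $\mathbf t\in\mathcal T$ satisfies*

$$\langle\mathbf f,\mathbf t\rangle-S(\mathbf t)\ge2\omega(\mathbf f)+\sigma\Big(\frac q{\sqrt D}\sqrt{\bar\chi^{-1}_{D,\|\mathbf f-\Pi_W\mathbf f\|^2/\sigma^2}(\beta_1)}+z_{\mathbf t}(\beta_2)\Big),\tag{2}$$

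*then $\mathbb P_{\mathbf f,\sigma}(T_\alpha>0)\ge1-\beta_1-\beta_2$.*

3.2. *Comparison with fixed directions.* A test of BHL uses a polyhedral cone $\mathcal C$, a finite set $\mathcal T_n$ of unit vectors in its polar, a subspace $V_n\supset\mathcal T_n$, and thresholds $q_{\mathbf t}>0$ that give size $\alpha$ at $\mathbf f=0$. It rejects if $\langle\mathbf Y,\mathbf t\rangle>q_{\mathbf t}\hat\sigma$ for some $\mathbf t\in\mathcal T_n$, where $\hat\sigma$ is computed with $V=V_n$.

Take $W=V_n$ and $\mathcal T=\{0\}\cup\{\mathbf t/q_{\mathbf t}:\mathbf t\in\mathcal T_n\}$. Then $b=0$, $\omega=0$, $q=1$ and $S=0$ on $\mathcal T$. Our test coincides with theirs, and (2) with $\beta_1=\beta_2=\beta/2$ is exactly the power condition of their Theorem 1.

The gain comes from allowing $\mathcal T\not\subset W$. The search for a direction then costs only the maximum of the projected noise, which can be negligible even when $\mathcal T$ is very large. No choice of fixed directions reproduces this.

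PROPOSITION 1. *Let $I\subset\,]0,1[$ and let $\mathcal F$ be as in Theorem* 1(ii). *There is $c>0$ such that, for $n$ large enough, every test $\Phi$ of BHL whose cone contains the sampled elements of $\mathcal K_r$ satisfies*

$$\rho(\Phi,\mathcal F)\ge c\,(\log n)^{\frac{m-k}{2m+1}}\,\rho(\Phi_n,\mathcal F).$$

## 4. Proof of Theorem 2.

When $b>0$, take $\xi=\langle\boldsymbol\varepsilon,\hat{\mathbf u}\rangle$; when $b=0$, the terms in $\xi$ disappear. Conditionally on $\Pi_W\boldsymbol\varepsilon$, the objects $\hat{\mathbf t}$, $\hat{\mathbf u}$ and $V$ are fixed. Under this conditioning, $\xi$ is standard Gaussian and independent of $D\hat\sigma^2/\sigma^2$. The latter is a $\chi^2$ variable with $D$ degrees of freedom and noncentrality

$$\|\mathbf f-\Pi_V\mathbf f\|^2/\sigma^2\in[0,\|\mathbf f-\Pi_W\mathbf f\|^2/\sigma^2].$$

Recall that such a variable increases stochastically with its noncentrality.

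*Level of the test.* If $\mathbf f\in\mathcal C$, then

$$\langle\mathbf Y,\hat{\mathbf t}\rangle-S(\hat{\mathbf t})\le\sigma\langle\boldsymbol\varepsilon,\hat{\mathbf t}\rangle=\sigma\langle\Pi_W\boldsymbol\varepsilon,\hat{\mathbf t}\rangle+\sigma\|\hat{\mathbf t}-\Pi_W\hat{\mathbf t}\|\,\xi\le\sigma X.$$

Conditioning on $(\Pi_W\boldsymbol\varepsilon,\xi)$, we get

$$\mathbb P_{\mathbf f,\sigma}(T_\alpha>0)\le\mathbb P\big(X>q\sqrt{\chi_D^2/D}\big)\le\alpha.$$

*Power of the test.* By the definition of $\hat{\mathbf t}$,

$$\begin{aligned}\langle\mathbf Y,\hat{\mathbf t}\rangle-S(\hat{\mathbf t})&\ge\langle\Pi_W\mathbf Y,\mathbf t\rangle-S(\mathbf t)+\langle\mathbf Y-\Pi_W\mathbf Y,\hat{\mathbf t}\rangle\\&\ge\langle\mathbf f,\mathbf t\rangle-S(\mathbf t)-2\omega(\mathbf f)-\sigma\big[-\langle\Pi_W\boldsymbol\varepsilon,\mathbf t\rangle+b\,\xi_-\big].\end{aligned}$$

The bracket exceeds $z_{\mathbf t}(\beta_2)$ with probability at most $\beta_2$. The variable $D\hat\sigma^2/\sigma^2$ reaches the $\chi^2$ quantile in (2) with probability at most $\beta_1$. Outside these two events, (2) gives $T_\alpha>0$. □

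## 5. Proof of the upper bounds in Theorem 1.

The level follows from Theorem 2 and a union bound. In (ii) we may assume $s\le m+1$: for larger $s$, the interpolation inequality between derivatives on $[0,1]$ gives $\mathcal F\subset\mathcal H_{m+1}(L'')$ for some $L''$. All $o(\cdot)$ terms below are uniform over the class considered.

5.1. *Power of the two tests.*

LEMMA 1. (a) *Let $s\le m$. There is $\kappa_0=\kappa_0(\alpha,\beta,r)$ such that, for $n$ large enough, the first test has power at least $1-\beta$ at every $F\in\mathcal H_s(L)$ with $\Lambda(\mathbf f)\ge\kappa_0\sigma\sqrt{\log n}$.*

(b) *Let $\mathcal F$ be as in Theorem* 1(ii) *and $\theta>1$. For $n$ large enough, the second test has power at least $1-\beta$ at every $F\in\mathcal F$ with $\max_{\mathcal T_2}\langle\mathbf f,\mathbf t\rangle\ge\theta\sigma z$.*

PROOF. (a) Since $\mathcal T_1$ is compact and convex, the minimax theorem gives

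$$\Lambda(\mathbf u)=\max_{\mathbf t\in\mathcal T_1}\{\langle\mathbf u,\mathbf t\rangle-S(\mathbf t)\}.$$

Thus the first test is that of Section 3.1, with $b=0$ and $\omega=0$. We have $\dim W_1=O(n/\log n)$, so $D\sim n$. The set $\mathcal T_1$ has $O(n)$ extreme points, each of norm at most one, so a union bound gives $q_1\le C\sqrt{\log n}$.

Taylor's formula on the cells of $\mathcal P_{\max\mathcal L_n}$ gives $\|\mathbf f-\Pi_{W_1}\mathbf f\|^2=o(n)$. Hence the $\chi^2$ quantile in (2) is $(1+o(1))D$. Apply Theorem 2 with $\beta_1=\beta_2=\beta/2$.

(b) On a set of equispaced points, the largest square of a polynomial of degree at most $m$ is at most $C(m)$ times its mean square. Therefore $\|\Pi_{W_2}\mathbf e_i\|^2\le C\ell_n/n$ for each vector $\mathbf e_i$ of the canonical basis. Since $\sum_i|t_i|\le\sqrt{N_n}$ on $\mathcal T_2$ and $N_n\ell_n/n\sim(\log n)^{-2}$,

$$\max_{\mathcal T_2}\|\Pi_{W_2}\mathbf t\|\to0,\qquad\max_{\mathcal T_2}\langle\Pi_{W_2}\boldsymbol\varepsilon,\mathbf t\rangle\le\sqrt{N_n}\,\|\Pi_{W_2}\boldsymbol\varepsilon\|_\infty=O_{\mathbb P}\big((\log n)^{-1/2}\big).$$

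As $b\le1$ and $D\sim n$, it follows that $q_2\le z_\alpha+o(1)$ and $z_{\mathbf t}(\beta_2)\le z_{\beta_2}+o(1)$ for $\beta_2<1/2$.

The support of each $\mathbf t\in\mathcal T_2$ meets at most two cells. By Taylor's formula,

$$\omega(\mathbf f)\le CL'\ell_n^{-s}\sqrt{n/\ell_n}=O\big(\eta^{s-m}(\log n)^{5s+5/2}\big)=o(1),$$

and $\|\mathbf f-\Pi_{W_2}\mathbf f\|^2=o(n)$. The right-hand side of (2) is thus at most $\sigma(z_\alpha+z_{\beta_2})+o(1)$. Take $\beta_2<\beta$ close enough to $\beta$, and $\beta_1=\beta-\beta_2$. □

5.2. *Three analytic lemmas.* These are proved in the Appendix. Let $\mathcal A$ be the set of $\psi\in C_c^\infty(\mathbb R)$ such that $P^{(r)}+\psi^{(r)}\ge0$ on $\Omega$.

LEMMA 2. *The numbers in* (1) *are positive and finite. With norms taken on $\Omega$,*

$$d_k=\inf_{\psi\in\mathcal A}\|\psi^{(k)}\|_\infty,\qquad d_*=\inf_{\psi\in\mathcal A}\|\psi\|_2.$$

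Call a function $\Psi$ *$\ell$-matched* if there is $G\in C^r[1/\ell,1-1/\ell]$ with $G^{(r)}\ge0$ such that

$$\int_{j/\ell}^{(j+1)/\ell}(G-\Psi)\,\pi=0$$

for $1\le j\le\ell-2$ and all polynomials $\pi$ of degree at most $r$.

LEMMA 3. *Let $\log n>r+2$, $\ell\in\mathcal L_n$, $s\le m$, and $F\in\mathcal H_s(L)$ with $\Lambda(\mathbf f)<\tau$. For any continuous $F_1$, there is $E\in C^\infty[0,1]$ such that $F_1+E$ is $\ell$-matched and, for all $j\ge0$,*

$$\|E^{(j)}\|_\infty\le C(r,j)\,\ell^j\big(\tau\sqrt{\ell/n}+Ln^{-\min(s,1)}+\|F_1-F\|_\infty\big).$$

The next lemma removes the negative values of $\Psi^{(r)}$ wherever this derivative is small. It needs no bound on $\Psi^{(r)}$ elsewhere. Put $R=2r+3$.

LEMMA 4. *Let $\ell\ge r+4$, let $\Psi\in C^r[0,1]$ be $\ell$-matched, and let $\varphi=\Psi^{(r)}$.*

(a) *Each connected component of $\{\varphi<0\}$ has length at most $(r+3)/\ell$.*

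(b) *Let $Z\subset[0,1]$, and assume $|\varphi|\le H\ell^r$ within distance $R/\ell$ of $Z$. There is $\chi:[0,1]\to[0,1]$, equal to $1$ on $Z$ and to $0$ at distance more than $R/\ell$ from $Z$, with the following property. For each $k\le r$, some $r$-fold primitive $U$ of a piecewise continuous function $U^{(r)}$ satisfies*

$$\varphi+U^{(r)}\ge(1-\chi)\varphi,\qquad\|U^{(k)}\|_\infty\le C(r)H\ell^k.$$

We record a consequence of (a) for $\Psi\in C^m$ and $\ell$ large. Let $O$ be a component of $\{\varphi<0\}$ that meets $I$, and let $O^+$ be its $R/\ell$-neighborhood in $[0,1]$. At least one endpoint of $O$ is a zero of $\varphi$. If $p=2$, both are, and $\varphi'$ vanishes between them. Integrating $p$ times gives

$$\sup_{O^+}|\varphi|\le(3R/\ell)^p\sup_{O^+}|\varphi^{(p)}|.\tag{3}$$

This count of zeros is the origin of the two critical regularities.

5.3. *Proof for $s\le m$.* By Lemma 1(a), it suffices to bound $\Delta_k(F)$ when $\Lambda(\mathbf f)<\kappa_0\sigma\sqrt{\log n}$. Take $\ell\in\mathcal L_n$ within a factor two of $(nL^2/(\sigma^2\log n))^{1/(2s+1)}$, and put $\delta=L\ell^{-s}$.

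Extend $F$ to $\mathbb R$ by keeping $F^{(\lceil s\rceil-1)}$ constant on each side of $[0,1]$. Convolve it, at bandwidth $1/\ell$, with a $C_c^\infty$ kernel of integral one whose moments of orders $1,\dots,m$ vanish. By Taylor's formula, the resulting function $F_1$ satisfies

$$\|F_1^{(j)}-F^{(j)}\|_\infty\le C\delta\ell^j\quad(j<s),\qquad\|F_1^{(m)}\|_\infty\le C\delta\ell^m.$$

For $n$ large, Lemma 3 gives an $\ell$-matched function $\Psi=F_1+E$ that obeys the same bounds.

Let $Z$ be the union of the components of $\{\Psi^{(r)}<0\}$ that meet $I$. By (3), Lemma 4(b) applies with $H=C\delta$. Then $(\Psi+U)^{(r)}\ge0$ on $I$, so $(\Psi+U)^{(k)}\in\mathcal K_{r-k}(I)$. Hence

$$\Delta_k(F)\le C\delta\ell^k=CL\ell^{k-s},$$

which is the required bound. □

5.4. *Proof for $s>m$.* Fix $\theta>1$ and define $h$ by

$$d_*\sqrt n\,Lh^{m+1/2}=\sigma z.\tag{4}$$

The rate in (ii) equals $d_kLh^{m-k}$. By Lemma 1, it suffices to consider $F\in\mathcal F$ with

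$$\Lambda(\mathbf f)<\kappa_0\sigma\sqrt{\log n},\qquad\max_{\mathcal T_2}\langle\mathbf f,\mathbf t\rangle<\theta\sigma z,\tag{5}$$

to prove that

$$\Delta_k(F)\le(\theta^{2r+4}d_k+o(1))Lh^{m-k},\tag{6}$$

and to let $\theta$ decrease to one. Constants may now depend on $L,L',\sigma,\theta$. The proof has four steps.

STEP 1. *Removal of the flat components.*

Take $\ell\in\mathcal L_n$ within a factor two of $1/(\eta\log^2n)$. Put $\delta=\sqrt{\ell\log n/n}$ and $A=(\log n)^{1/8}$. Since $h\asymp\eta$ and $\delta\asymp h^m/\sqrt{\log n}$,

$$\ell h\to0,\qquad A^2\delta=o(h^m),\qquad\ell^{-s}+n^{-1}=o(\delta).$$

Lemma 3, with regularity $m$ and $F_1=F$, gives an $\ell$-matched $\Psi=F+E$ with $\|E^{(j)}\|_\infty\le C\delta\ell^j$ for $j\le m+1$. Let $\varphi=\Psi^{(r)}$. For $n$ large, $|\varphi^{(p)}|\le\theta L$. Moreover, $\varphi^{(p)}$ oscillates by at most $C\delta\ell^m$ on any interval of length $1/\ell$.

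Consider the components of $\{\varphi<0\}$ that meet $I$. Call one *flat* if $|\varphi^{(p)}|\le A^2\delta\ell^m$ on it, and *steep* otherwise. Let $Z$ be the union of the flat ones. By (3) and the oscillation bound, Lemma 4(b) applies with $H=CA^2\delta$. It gives $\chi$ and $U$ such that

$$\varphi+U^{(r)}\ge(1-\chi)\varphi,\qquad\|E^{(k)}\|_\infty+\|U^{(k)}\|_\infty=o(h^{m-k}).\tag{7}$$

STEP 2. *Near a steep component, $\varphi$ is close to a rescaled copy of $P^{(r)}$.*

Let $O$ be steep, and pick $y\in O$ with $a=|\varphi^{(p)}(y)|>A^2\delta\ell^m$. On

$$\mathcal N=[y-A/\ell,y+A/\ell]\cap[0,1],$$

the oscillation of $\varphi^{(p)}$ is at most $CA\delta\ell^m\le Ca/A$. So, for $n$ large, $\varphi^{(p)}$ has constant sign on $\mathcal N$ and $a/\theta\le|\varphi^{(p)}|\le\theta a$ there.

If $p=2$, then $\varphi$ vanishes at both ends of $O$ and is negative inside. It is therefore convex on $\mathcal N$, with its minimum at an interior point $x_0\in O$.

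If $p=1$, then $\varphi$ is monotone on $\mathcal N$, hence negative on the whole of one side of $y$ in $\mathcal N$. By Lemma 4(a), $O$ contains an endpoint $x_0$ of $[0,1]$, at which $\varphi$ attains its minimum over $\mathcal N$. We write the formulas for $x_0\ne1$. If $x_0=1$, replace $x-x_0$ by $1-x$ throughout, and multiply the function $\psi_O$ of Step 4 by $(-1)^r$.

In both cases, $\mathcal N$ meets no other component. Put

$$\gamma=-\varphi(x_0),\qquad\lambda=(\gamma/a)^{1/p},\qquad\lambda_\pm=\theta^{\pm1/p}\lambda.$$

Taylor's formula gives

$$\gamma P^{(r)}\Big(\frac{x-x_0}{\lambda_+}\Big)\le\varphi(x)\le\gamma P^{(r)}\Big(\frac{x-x_0}{\lambda_-}\Big),\qquad x\in\mathcal N.\tag{8}$$

The right-hand side is negative when $|x-x_0|<\lambda_-$. By Lemma 4(a), $\lambda\le C/\ell$.

STEP 3. *For $n$ large, every steep component satisfies $\gamma\lambda^{r-k}\le\theta^{r+3}Lh^{m-k}$.*

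Suppose not. Since $\gamma\lambda^{r-k}=a\lambda^{m-k}\le\theta L\lambda^{m-k}$, we have $\lambda>h$. Consequently,

$$\gamma\lambda^r>Lh^m,\qquad\gamma\lambda^{r+1/2}>\theta^{r+3}Lh^{m+1/2}.\tag{9}$$

As $\lambda^r\|E^{(r)}\|_\infty\le C\delta=o(h^m)$, it follows that $\|E^{(r)}\|_\infty=o(\gamma)$. The upper bound in (8) therefore holds for $F^{(r)}$, up to an error $o(\gamma)$.

Fix $w$ as in (1) with $-\int P^{(r)}w\ge(d_*/\theta)\|w^{(r)}\|_2$. Define $\mathbf t$ by

$$\langle\mathbf u,\mathbf t\rangle=-n^r\sum_{i=1}^{n-r}w\Big(\frac{i/n-x_0}{\lambda_-}\Big)(\nabla^r\mathbf u)_i.$$

This linear form is nonpositive on $\mathcal C_r$. It involves only design points within $C/\ell$ of $x_0$. These lie in $\mathcal N$, and their number is $o(N_n)$. Thus $\mathbf t/\|\mathbf t\|\in\mathcal T_2$.

Each $n^r(\nabla^r\mathbf f)_i$ is a value of $F^{(r)}$ on $[i/n,(i+r)/n]$. Also $n\lambda_-\ge nh/\theta\to\infty$, and $w$ vanishes near the boundary of $\Omega$. Riemann sums, preceded by a summation by parts for $\|\mathbf t\|$, give

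$$\langle\mathbf f,\mathbf t\rangle\ge n\lambda_-\gamma\Big(-\int P^{(r)}w-o(1)\Big),\qquad\|\mathbf t\|^2=(1+o(1))\,n\lambda_-^{1-2r}\|w^{(r)}\|_2^2.$$

Using $\lambda_-\ge\lambda/\theta$, (9) and (4), we obtain

$$\frac{\langle\mathbf f,\mathbf t\rangle}{\|\mathbf t\|}\ge(1-o(1))\frac{d_*}\theta\sqrt n\,\gamma\lambda_-^{r+1/2}\ge(1-o(1))\,\theta^{3/2}\sigma z.$$

This contradicts (5).

STEP 4. *Removal of the steep components.*

By Lemma 2, fix $\psi\in\mathcal A$ with $\|\psi^{(k)}\|_\infty\le\theta d_k$ on $\Omega$. For each steep component $O$, define on $[0,1]$

$$\psi_O(x)=\gamma\lambda_+^r\,\psi\big((x-x_0)/\lambda_+\big).$$

By (8), $\varphi+\psi_O^{(r)}\ge0$ on $\mathcal N$. In particular, the support of $\psi_O$ contains $O$. By Step 3,

$$\|\psi_O^{(k)}\|_\infty\le\theta^{2r+4}d_kLh^{m-k}.$$

The support of $\psi_O$ lies within $C/\ell$ of $x_0$, whereas every other component is at distance at least $(A-R)/\ell$ from $x_0$. Since $A\to\infty$, these supports are pairwise disjoint for $n$ large, and $\chi$ vanishes on them.

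Let $G=F+E+U+\sum_O\psi_O$. By (7),

$$G^{(r)}\ge(1-\chi)\varphi+\sum_O\psi_O^{(r)}.$$

The right-hand side is nonnegative on each support. At any other point of $I$, either $\varphi\ge0$, or the point belongs to $Z$ and $\chi=1$. Hence $G^{(k)}\in\mathcal K_{r-k}(I)$, and (6) follows. □

## 6. Proofs of the lower bounds and of Proposition 1.

We use two facts. First, let $w\ge0$ be smooth, nonzero and compactly supported in the interior of $I$. Passing to the limit in finite differences shows that $(-1)^j\int Gw^{(j)}\ge0$ for every bounded $G\in\mathcal K_j(I)$. Therefore, for $F\in C^r$,

$$\Delta_k(F)\ge\frac{-\int F^{(r)}w}{\|w^{(r-k)}\|_1}.\tag{10}$$

Second, let $\mathbf u_1,\dots,\mathbf u_K$ have disjoint supports, with $\|\mathbf u_j\|^2\le(\sigma^2/2)\log K$. The $\chi^2$-divergence of $K^{-1}\sum_j\mathbb P_{\mathbf u_j,\sigma}$ from $\mathbb P_{0,\sigma}$ is

$$K^{-2}\sum_j\big(e^{\|\mathbf u_j\|^2/\sigma^2}-1\big)\le K^{-1/2}.$$

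So any test, possibly randomized, of size at most $\alpha$ at $0$ satisfies

$$\min_j\mathbb P_{\mathbf u_j,\sigma}(\text{reject})\le\alpha+K^{-1/4}.\tag{11}$$

6.1. *Proof for $s\le m$.* Fix $\psi\in C_c^\infty(]0,1[)$ with Hölder constant of order $s$ at most one on $\mathbb R$, and with $\psi^{(r)}$ negative somewhere. Let

$$h=\big(c\sigma^2\log n/(nL^2)\big)^{1/(2s+1)}.$$

Take $K\asymp1/h$ functions $F_j=Lh^s\psi((\cdot-y_j)/h)$ with disjoint supports in $I$. They belong to $\mathcal H_s(L)$, and (10) gives $\Delta_k(F_j)\ge c'Lh^{s-k}$. For $n$ large,

$$\|\mathbf f_j\|^2\le2c\|\psi\|_\infty^2\sigma^2\log n,\qquad\log K\ge\frac{\log n}{2s+2}.$$

Thus (11) applies if $c=c(r,s)$ is small enough. Since $0\in\mathcal K_r$ and $\alpha<1-\beta$, the lower bound in (i) follows. □

6.2. *Proof for $s>m$.* Let $y=0$ if $p=1$, and let $y$ be interior to $I$ if $p=2$. For $\psi\in\mathcal A$ and $\lambda>0$, put

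$$F_{y,\lambda}=L\lambda^mP\Big(\frac{\cdot-y}\lambda\Big),\qquad G_{y,\lambda}=F_{y,\lambda}+L\lambda^m\psi\Big(\frac{\cdot-y}\lambda\Big).\tag{12}$$

Then $G_{y,\lambda}\in\mathcal K_r$. Also $F_{y,\lambda}\in\mathcal F$, because its $m$th derivative is the constant $L$.

Fix $\theta>1$. By Lemma 2, choose $\psi$ with $\|\psi\|_2\le\theta d_*$ on $\Omega$. Take $\lambda=h/\theta$, with $h$ given by (4). By Riemann sums,

$$\|\mathbf f_{y,\lambda}-\mathbf g_{y,\lambda}\|\le(1+o(1))\,\theta^{1/2-m}\sigma z<\sigma(z_\alpha+z_\beta)$$

for $n$ large. By the Neyman–Pearson lemma, every test of level $\alpha$ has power less than $1-\beta$ at $F_{y,\lambda}$.

Now apply (10) to a rescaled near-maximizer in (1). For $n$ large,

$$\rho_n(\mathcal F)\ge\Delta_k(F_{y,\lambda})\ge(d_k/\theta)L(h/\theta)^{m-k}.$$

Letting $\theta$ decrease to one completes the proof of Theorem 1. □

To justify Comment 2, fix $n$, choose $y$ off the design, and take $\lambda$ so small that $\mathbf f_{y,\lambda}=\mathbf g_{y,\lambda}$. As $L\to\infty$, the function $F_{y,\lambda}$ stays in $\mathcal H_s(L')$ and $\Delta_k(F_{y,\lambda})\to\infty$.

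6.3. *Proof of Proposition 1.* Let $\mathbf f=\mathbf g+\mathbf u$, with $\mathbf g$ in the cone. For all $\mathbf t\in\mathcal T_n$, we have $\langle\mathbf Y,\mathbf t\rangle\le\langle\mathbf u+\sigma\boldsymbol\varepsilon,\mathbf t\rangle$. The estimator $\hat\sigma$ is independent of these variables and stochastically larger than $\sigma\sqrt{\chi^2_D/D}$. Hence, with $\chi_D^2$ independent of $\boldsymbol\varepsilon$,

$$\mathbb P_{\mathbf f,\sigma}(\Phi\text{ rejects})\le\mathbb P\Big(\max_{\mathbf t\in\mathcal T_n}\frac{\langle\mathbf u+\sigma\boldsymbol\varepsilon,\mathbf t\rangle}{q_{\mathbf t}}>\sigma\sqrt{\chi_D^2/D}\Big).$$

The right-hand side is the power at $\mathbf u$ of a randomized test of size $\alpha$ at $0$.

Use (12) with a fixed $\psi\in\mathcal A$ and $\lambda=(c\sigma^2\log n/(nL^2))^{1/(2m+1)}$. Choose $K\asymp1/\lambda$ points $y_j$ in the middle third of $I$, such that the vectors $\mathbf u_j=\mathbf f_{y_j,\lambda}-\mathbf g_{y_j,\lambda}$ have disjoint supports. As in Section 6.1, (11) applies for $c$ small. So $\Phi$ has power less than $1-\beta$ at some $F_{y_j,\lambda}$.

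By (10), $\rho(\Phi,\mathcal F)\ge d_kL\lambda^{m-k}/2$ for $n$ large. Comparison with Theorem 1(ii) gives the result. □

## APPENDIX

### A.1. Proof of Lemma 2.

We treat both formulas together. Let $(d,q,q')=(d_k,\infty,1)$, or let $(d,q,q')=(d_*,2,2)$ and $k=0$. Call $v\in\mathbb L^q(\Omega)$ *admissible* if $P^{(r)}+v^{(r-k)}\ge0$ as a distribution in the interior of $\Omega$. Testing against $w$ shows that $\|v\|_q\ge d$ for every admissible $v$. This applies in particular to $v=\psi^{(k)}$ with $\psi\in\mathcal A$.

Since $P^{(r)}<0$ near $0$, we have $d>0$. Let $\zeta\in C_c^\infty(\mathbb R)$ take values in $[0,1]$ and equal $1$ on $[-1,1]$. The $r$th derivative of $\zeta(x/T)x^r/r!$ equals $1$ on $[-T,T]$ and is bounded uniformly in $T$. As $P^{(r)}$ tends to $+\infty$ at infinity in $\Omega$, this function belongs to $\mathcal A$ for large $T$. Hence $d<\infty$.

In $\mathbb L^{q'}(\Omega)\times\mathbb R$, the convex cone of the pairs

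$$\Big((-1)^{r-k}w^{(r-k)},\ -\int P^{(r)}w\Big)$$

is disjoint from the open convex cone $\{(u,c):c>d\|u\|_{q'}\}$. The Hahn–Banach theorem gives $v$ with $\|v\|_q\le d$ such that, for all $w$,

$$-\int P^{(r)}w\le(-1)^{r-k}\int v\,w^{(r-k)}.$$

This $v$ is admissible, which proves the interpretation of $d$ as a distance. We turn it into the $k$th derivative of an element of $\mathcal A$ by three operations.

*Smoothing.* Extend $v$ by zero outside $\Omega$. Let $v_1(x)=\int v(x+y)\mu(y)\,dy$, where $\mu$ is a smooth probability density with small support near $0$. We take this support in $]0,\infty[$ if $p=1$, and $\mu$ even if $p=2$. All derivatives of $v_1$ are bounded, $\|v_1\|_q\le d$, and

$$x^p/p!-c+v_1^{(r-k)}(x)\ge0\quad\text{on }\Omega,\qquad c=1-\int y^p\mu(y)\,dy/p!.$$

Hence $v_2(x)=c^{-1-(r-k)/p}v_1(c^{1/p}x)$ is admissible. Its norm is at most $d+o(1)$ as the support of $\mu$ shrinks.

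*Truncation.* Let $v_3(x)=\zeta(x/T)v_2(x)$. Its derivative of order $r-k$ is bounded uniformly in $T\ge1$. So $v_3$ is admissible for $T$ large, and $\|v_3\|_q\le\|v_2\|_q$. This finishes the case $k=0$.

*Cancellation of moments.* If $k\ge1$, then $q=\infty$. Choose $\zeta_0,\dots,\zeta_{k-1}\in C_c^\infty(]1,2[)$ biorthogonal to $1,x,\dots,x^{k-1}$, and set

$$v_4(x)=v_3(x)-\sum_{a<k}\Big(\int_{\mathbb R}y^av_3(y)\,dy\Big)T_1^{-a-1}\zeta_a(x/T_1).$$

As $T_1\to\infty$, the support of the correction moves to infinity, and the correction and each of its derivatives tend uniformly to zero. Thus $v_4$ is admissible for $T_1$ large, with the same sup-norm as $v_3$. Its moments of order less than $k$ vanish, so $v_4=\psi^{(k)}$ for some $\psi\in\mathcal A$. □

### A.2. Proof of Lemma 3.

We work on $[1/\ell,1-1/\ell]$. There, every integer $i$ with $M(nx-i)\ne0$ belongs to $\{1,\dots,n\}$. We use two classical identities for B-splines [see Schoenberg (1973)].

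First, $Q\mathbf g$ is of class $C^r$, and

$$(Q\mathbf g)^{(r)}(x)=n^r\sum_i(\nabla^r\mathbf g)_i\,(1-|nx-i-r/2|)_+.$$

Second, if $P_0$ is a polynomial of degree at most $r+1$, then

$$Q\mathbf p_0(x)=\int P_0(x-y/n)M(y)\,dy.$$

Since $M$ is an even density, $Q\mathbf p_0-P_0$ is a polynomial whose $r$th derivative vanishes.

Write $F=P_0+F_0$, where $P_0$ is the Taylor polynomial of $F$ at $0$ of degree $\lceil s\rceil-1\le r+1$. Then $F_0\in\mathcal H_{\min(s,1)}(L)$, whence $|Q\mathbf f_0-F_0|\le CLn^{-\min(s,1)}$.

Choose $\mathbf g\in\mathcal C_r$ with $\max_{J,a}|\langle\mathbf f-\mathbf g,\mathbf t_{J,a}\rangle|\le\tau$, and let $G=Q\mathbf g-(Q\mathbf p_0-P_0)$. Then $G^{(r)}\ge0$ and

$$G-F_1=Q(\mathbf g-\mathbf f)+(Q\mathbf f_0-F_0)+(F-F_1).$$

For the intervals $J=[j/\ell,(j+1)/\ell]$, $1\le j\le\ell-2$, the numbers $c_{J,a}=\sqrt\ell\int_J(G-F_1)\pi_{J,a}$ therefore satisfy

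$$|c_{J,a}|\le\tau\sqrt{\ell/n}+CLn^{-\min(s,1)}+\|F-F_1\|_\infty.$$

Fix $\zeta_0,\dots,\zeta_r\in C_c^\infty(]0,1[)$ biorthogonal to the first $r+1$ orthonormal Legendre polynomials of $[0,1]$. The function

$$E(x)=\sum_{J,a}c_{J,a}\,\zeta_a(\ell x-j)$$

has the required properties. □

### A.3. Proof of Lemma 4.

After a dilation by $\ell$, we work on $[0,\ell]$, with intervals of unit length and $|\varphi|\le H$ near $Z$. Let $G$ be as in the definition of a matched function.

For $j\in\mathbb Z$, let $B_j$ be the cardinal B-spline of degree $r$ supported by $[j,j+r+1]$, with $B_j=\mathbf 1_{[j,j+1[}$ if $r=0$. These functions are positive inside their supports and sum to one. Call $j$ *inner* if $1\le j\le\ell-r-2$.

Let $\chi$ be the sum of the $B_j$ that do not vanish identically on $Z$. Then $\chi=1$ on $Z$, and $\chi=0$ at distance more than $r+1$ from $Z$.

For inner $j$, both $B_j$ and $\chi B_j$ are supported in $[1,\ell-1]$. They are polynomials of degree at most $2r$ on each unit interval, and are of class $C^{r-1}$ if $r\ge1$. Integrating by parts $r$ times and using the matching condition, we get

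$$\int B_j(G^{(r)}-\varphi)=0,\qquad\int\chi B_j(G^{(r)}-\varphi)=0.\tag{13}$$

PROOF OF (a). By (13), $\int B_j\varphi\ge0$ for every inner $j$. Every closed subinterval of $[0,\ell]$ of length $r+3$ contains the support of an inner $B_j$. It therefore contains a point where $\varphi\ge0$. □

PROOF OF (b). If $k=r$, take $U^{(r)}=\chi\varphi_-$. Now let $k<r$, and put $\nu=\chi(G^{(r)}-\varphi)$ on $[1,\ell-1]$.

We first show that, for each $J=[i,i+1]\subset[2,\ell-2]$,

$$\int_J|\nu|\le C(r)H.\tag{14}$$

We may assume that $\chi$ does not vanish identically on $J$. The sum of the inner $B_j$ whose support contains $J$ is positive on $J$. Up to translation there are only finitely many such sums, so it is at least $c(r)>0$. The supports of these $B_j$ lie within distance $R$ of $Z$. Since $G^{(r)}\ge0$, (13) gives

$$c(r)\int_JG^{(r)}\le\sum_j\int B_jG^{(r)}=\sum_j\int B_j\varphi\le(r+1)H,$$

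where the sums run over these indices. This proves (14).

Let $U_0$ be the $r$-fold primitive of $\nu$ whose integrals over $[1,2],\dots,[r,r+1]$ vanish. It exists because a polynomial of degree less than $r$ can be given arbitrary integrals over these $r$ intervals. For inner $j$, the $r$th difference at $j$ of the sequence $\int_j^{j+1}U_0$ equals $\int B_j\nu$, which is zero by (13). Consequently,

$$\int_j^{j+1}U_0=0,\qquad1\le j\le\ell-2.$$

Thus $U_0$ has $r$ distinct zeros in any union of $r$ consecutive unit intervals of $[2,\ell-2]$. By Rolle's theorem, each of $U_0,\dots,U_0^{(r-1)}$ vanishes somewhere in this union. Starting from (14) and integrating successively, we find that all these derivatives are bounded by $C(r)H$ on $[2,\ell-2]$.

Let $U=U_0$ on $[2,\ell-2]$. Extend it to $[0,\ell]$ as a $C^{r-1}$ function with $U^{(r)}=\chi\varphi_-$ on the two remaining intervals. Since $\chi\varphi_-\le H$, the bounds persist. Finally,

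$$\varphi+U^{(r)}-(1-\chi)\varphi=\begin{cases}\chi G^{(r)}&\text{on }[2,\ell-2],\\ \chi\varphi_+&\text{elsewhere,}\end{cases}$$

and both expressions are nonnegative. □

## REFERENCES

Akakpo, N., Balabdaoui, F. and Durot, C. (2014). Testing monotonicity via local least concave majorants. *Bernoulli* **20** 514–544.

Armstrong, T. B. (2014). Weighted KS statistics for inference on conditional moment inequalities. *J. Econometrics* **181**. arXiv:1112.1023.

Armstrong, T. B. (2015). Asymptotically exact inference in conditional moment inequality models. *J. Econometrics* **186**. arXiv:1112.1024.

Bai, Y., Ponomarev, K., Santos, A., Shaikh, A. M., Tabord-Meehan, M. and Torgovitsky, A. (2026). Inference for linear systems with unknown coefficients. arXiv:2604.24904.

Baraud, Y., Huet, S. and Laurent, B. (2005). Testing convex hypotheses on the mean of a Gaussian vector. Application to testing qualitative hypotheses on a regression function. *Ann. Statist.* **33** 214–257.

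Chetverikov, D. (2018). Adaptive tests of conditional moment inequalities. *Econometric Theory* **34**. arXiv:1201.0167.

Chetverikov, D. (2019). Testing regression monotonicity in econometric models. *Econometric Theory* **35**. arXiv:1212.6757.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels. *Biometrika* **62** 441–444.

Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. *Ann. Statist.* **29** 1–65.

DeVore, R. A. (1977). Monotone approximation by splines. *SIAM J. Math. Anal.* **8** 891–905.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29** 124–152.

Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives I–III. *Math. Methods Statist.* **2**.

Juditsky, A. and Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity. *Ann. Statist.* **30** 498–527.

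Li, H., Liu, Z. and Munk, A. (2025). Adaptive monotonicity testing in sublinear time. arXiv:2503.03020.

Schoenberg, I. J. (1973). *Cardinal Spline Interpolation.* SIAM, Philadelphia.
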